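# Diffraction from the edge of a Bose-Einstein condensate at arbitrary momentum transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** In first Born approximation, elastic scattering measures the Fourier transform of the condensate density. We determine this transform, with proofs, for the Gross-Pitaevskii ground state of an isotropic harmonic trap. For every repulsive coupling its tail is a finite sum of exponentially damped sine waves, fixed by the complex singularities of the order parameter. For a large radius $R$, one formula holds at all momentum transfers $q$, with an error $O(1/qR+R^{-4/3})$ relative to the diffraction envelope. It contains a universal edge factor, which is a sum over the complex zeros of the Tracy-Widom distribution. The total cross section follows the Thomas-Fermi scaling curve at all energies, up to an explicit correction of order $R^{-4}\ln R$.

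---

Trapped atomic condensates [1,2] can be probed by sending other atoms through them [3,4]. Häring and Rost [5] computed the elastic Born cross sections numerically from the Gross-Pitaevskii (GP) equation and compared them with the Thomas-Fermi approximation (TFA). They found that the scaled total cross sections collapse onto one curve. They also found that the differential cross section falls exponentially where the TFA gives a power law. They traced this to the soft edge of the cloud, but did not determine the rate, the prefactor or the crossover between the two laws.

The edge is known to obey the second Painlevé equation [6,7], and the corresponding expansions have been proved [8,9]. Their errors are powers of $1/R$ on the real axis, so they cannot control an exponentially small Fourier transform. Solutions of nonlinear oscillator equations are also known to be analytic in a strip, and examples show that they need not be entire [10,11]. This gives an exponential upper bound, but no asymptotic form. That complex poles govern diffraction at large angles is familiar from nuclear physics [12], where the poles belong to an assumed model density.

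Here we locate the singularities of the true GP solution and derive the cross sections from it. We first prove the collapse of the total cross section and find its leading correction, equation (12). We then obtain the exact tail of the amplitude for every repulsive coupling, equation (16). Our main result, equation (23), joins this tail to the TFA with an error that stays small relative to the signal however large $q$ becomes.

We use oscillator units $\hbar=m=\omega=1$. The only parameter is $\Gamma=N_0a_s/a_\omega>0$, where $N_0$ is the number of atoms, $a_s$ the scattering length and $a_\omega$ the oscillator length. As in [5], the amplitude and the cross sections at impact momentum $k$ are

$$F(q)=-2\Gamma\int d^3r\,e^{-i\mathbf q\cdot\mathbf r}\,\Psi_0^2,\qquad \frac{d\sigma}{d\Omega}=F^2,\qquad \sigma=\frac{2\pi}{k^2}\int_0^{2k}F^2\,q\,dq. \tag{1}$$

The normalized ground state $\Psi_0$ is unique, positive and radial, and decays faster than any exponential [13]. It is real analytic by elliptic regularity. We define the radius through the chemical potential, $R=\sqrt{2\mu}$, so that $R\to\infty$ as $\Gamma\to\infty$. The even function $u=(4\pi\Gamma)^{1/2}\Psi_0$ satisfies

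$$u''+\frac2r u'=(r^2-R^2)u+2u^3, \tag{2}$$

and

$$F(q)=-\frac2q\int_0^\infty ru^2\sin qr\,dr=\frac iq\int_{-\infty}^{\infty}ru^2e^{iqr}\,dr. \tag{3}$$

The TFA with the same radius, $u^2=\max(R^2-r^2,0)/2$, gives

$$F_{\rm TF}=-\tfrac{2}{15}R^5\phi(qR),\qquad \phi(x)=15\,j_2(x)/x^2, \tag{4}$$

where $j_l$ is a spherical Bessel function. For $qR\gg1$ this is $2R^2q^{-3}\sin qR$ to leading order.

To resolve the edge we set

$$\delta=(2R)^{-1/3},\quad \epsilon=\delta/R=2\delta^4,\quad r=R+\delta s,\quad y=s+\tfrac12\epsilon s^2,\quad W=\delta\,u. \tag{5}$$

The trap centre lies at $s=-1/\epsilon$, $y=-1/(2\epsilon)$, and (2) becomes

$$\mathcal DW=yW+2W^3,\qquad \mathcal D=\partial_s^2+\frac{2\epsilon}{1+\epsilon s}\partial_s=(1+2\epsilon y)\partial_y^2+3\epsilon\,\partial_y. \tag{6}$$

Note that $\mathcal D$ is the radial Laplacian in the variable $r/\delta$. We write $\langle y\rangle=1+|y|$. Constants in estimates are independent of $R$, $q$ and $k$, except where $\Gamma$ is said to be fixed.

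At $\epsilon=0$ the relevant solution is the Hastings-McLeod function [14],

$$w''=sw+2w^3,\qquad w\sim{\rm Ai}(s)\quad(s\to+\infty). \tag{7}$$

We need three known facts about it.

(i) On the real axis $w>0$ and $U(s):=s+6w^2\ge c\langle s\rangle$ with $c>0$ ([14] and [8], Lemma 2.2).

(ii) In the sector $|\arg s|\le\pi/4$, $w$ decays faster than any power. In the sector $|\arg(-s)|\le\pi/4$,

$$w=\sqrt{-s/2}\,\left(1+\frac{1}{8s^3}+O(s^{-6})\right). \tag{8}$$

Both statements may be differentiated [15].

(iii) The function $w$ is meromorphic of order at most three [16]. Its poles $s_j$ lie in $\pi/3<|\arg s|<2\pi/3$ [17], and near each of them $w^2=(s-s_j)^{-2}+O(1)$.

Since $w^2=-(\ln F_2)''$, the poles are the zeros of the Tracy-Widom distribution $F_2$ [18].

By (7) and (8), $\int_s^\infty w^2=w'^2-sw^2-w^4=s^2/4+O(1/s)$ as $s\to-\infty$. The deviation $f(s)=w^2-\max(-s/2,0)$ from the TF edge therefore obeys

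$$\int_{-\infty}^\infty f\,ds=0,\qquad f=-\frac1{8s^2}+O(s^{-5})\quad(s\to-\infty). \tag{9}$$

We also need a weighted form of the approximation in [8], which we derive directly. With all functions evaluated at $y$, put

$$w_a=w+\epsilon w_1,\qquad w_1=(2yw''+3w')/U,\qquad N(g)=-\mathcal Dg+yg+2g^3.$$

The function $w_1$ decays rapidly for $y\to+\infty$. For $y\to-\infty$ it is $O(|y|^{-3/2})$, and $2ww_1=1/(2y)+O(y^{-4})$. Since $\epsilon|y|\le1/2$ for negative $y$,

$$N(w_a)=-\epsilon\mathcal Dw_1+6\epsilon^2ww_1^2+2\epsilon^3w_1^3=O(\epsilon\langle y\rangle^{-7/2}). \tag{10}$$

Let $\gamma=(\ell^2+y^2)^{-9/4}$ with $\ell\ge1$, so that $|\mathcal D\gamma|\le C(\ell^{-2}+\epsilon)\gamma$. For $W_\pm=w_a\pm B\epsilon\gamma$ with fixed $B$,

$$N(W_\pm)=N(w_a)\pm B\epsilon\,(U\gamma-\mathcal D\gamma)+O(\epsilon^2\gamma).$$

Choose $\ell$ large, then $B$ large, then $\epsilon$ small. By (i) and (10), $N(W_+)>0>N(W_-)$. Moreover $W_+>0$, the ratio $W/W_+$ tends to zero at infinity, and $W_-<0$ for large $y$.

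If $W/W_+$ had a maximum larger than one, we would have there

$$y+2W^2=\mathcal DW/W\le\mathcal DW_+/W_+<y+2W_+^2,$$

which is impossible. The same argument applies to $W_-/W$. Hence $W_-\le W\le W_+$, and $h=W-w_a$ satisfies

$$h=O(\epsilon\langle y\rangle^{-9/2}),\qquad \partial_sh=O(\epsilon\langle y\rangle^{-7/2}). \tag{11}$$

The second bound is the interior gradient estimate on unit balls, applied to $\mathcal Dh=O(\epsilon\langle y\rangle^{-7/2})$.

These estimates settle the total cross section. Let $K=kR$ and $\phi_1(x)=\frac43j_0(x)-\frac13\cos x$.

**Result 1.** *As $R\to\infty$, uniformly in $k>0$,*

$$\frac{\sigma}{\Gamma^2}=\Sigma(K)\left[1+c(K)\frac{\ln R}{R^4}+O(R^{-4})\right], \tag{12}$$

*where*

$$\Sigma(K)=\frac{8\pi}{K^2}\int_0^{2K}\phi^2x\,dx,\qquad c(K)=15-15\,\frac{\int_0^{2K}\phi\,\phi_1x\,dx}{\int_0^{2K}\phi^2x\,dx}. \tag{13}$$

Here $\Sigma$ is the universal curve of [5]. The integrals in $c$ tend to $5/2$ (numerator) and $25/8$ (denominator) as $K\to\infty$. Thus $c(0)=0$, $c(\infty)=3$, and $\Sigma\simeq25\pi/K^2$ at high energy.

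To prove (12), let $\Delta=W^2-\max(-y/2,0)$ and $x=qR$. Equations (11) and (3) give

$$\Delta=f(y)+\frac{\epsilon}{2y}\mathbf 1_{y<-1}+O(\epsilon\langle y\rangle^{-3}),\qquad F-F_{\rm TF}=-\frac{2R}{\epsilon}\int_{-1/(2\epsilon)}^\infty\Delta\,\chi\,dy, \tag{14}$$

with $\chi(y)=x^{-1}\sin(x\sqrt{1+2\epsilon y})$. This function satisfies $|\chi(y)-j_0(x)|\le2\epsilon|y|$ and

$$|\chi(y)-j_0(x)-\epsilon y\cos x|\le C\epsilon|y|\min\{1,(1+x)\epsilon|y|\}.$$

By (9), the first term of $\Delta$ contributes $\frac18\epsilon\ln(1/\epsilon)\cos x+O(\epsilon\ln(2+x))$ to the integral. The second contributes $-\frac12\epsilon\ln(1/\epsilon)j_0(x)+O(\epsilon)$, and the third $O(\epsilon)$. Since $\ln(1/\epsilon)=\frac43\ln R+O(1)$,

$$F-F_{\rm TF}=R\ln R\;\phi_1(x)+O\big(R\ln(2+x)\big). \tag{15}$$

At $x=0$ this gives $\Gamma=R^5/15-\frac12R\ln R+O(R)$, the known logarithmic shift of the chemical potential [6,7].

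Now write $F=-\frac2{15}R^5(\phi+e)$ and insert it into (1). Because $\phi=O(\langle x\rangle^{-3})$, equation (15) yields

$$2\int_0^{2K}\phi\,e\,x\,dx=-15\frac{\ln R}{R^4}\int_0^{2K}\phi\,\phi_1x\,dx+O\big(R^{-4}\min(1,K^2)\big).$$

By Plancherel's theorem and (14),

$$\int_0^\infty(F-F_{\rm TF})^2q^2dq=2\pi\delta^{-4}\int_0^\infty\Delta^2r^2dr=O(R^3),$$

so that $\int_0^\infty e^2x^2dx=O(R^{-4})$. Using (15) for $x\le1$, we obtain $\int_0^{2K}e^2x\,dx=O(R^{-4}\min(1,K^2))$. Finally, $\int_0^{2K}\phi^2x\,dx$ is bounded below by a multiple of $\min(1,K^2)$. Division by $\Gamma^2$ gives (12).

The differential cross section requires the continuation of $u$ to complex $r$. We begin with an arbitrary fixed coupling.

**Result 2.** *For every $\Gamma>0$, the largest strip $|{\rm Im}\,r|<b$ in which $u$ is holomorphic has $0<b<\infty$. Its upper boundary carries a finite, nonzero number of singular points. They form pairs $z_j,-\bar z_j$ with ${\rm Re}\,z_j>0$. As $q\to\infty$,*

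$$F(q)=4\pi e^{-bq}\left[\sum_j|z_j|\sin\big(q\,{\rm Re}\,z_j+\arg z_j\big)+O(1/q)\right]. \tag{16}$$

The coupling enters the leading term only through the positions $z_j$. The sum has zero mean and positive mean square. Hence $b$ is the exact decay rate, and the differential cross section has infinitely many zeros for every repulsive coupling.

The proof uses two estimates. For the first, suppose that $g''+2g'/r=\kappa^2g+Q$ along a vertical segment $r=a+it$, with $a,t\ge0$ and constant $\kappa>0$. Then $\psi=rg$ obeys $\psi_{tt}+\kappa^2\psi=-rQ$. We solve by variation of constants and divide by $|r|$, which increases with $t$ and is at least $\max(a,t)$. This gives

$$|g(a+it)|\le2|g(a)|+\frac{|g'(a)|}{\kappa}+\frac1\kappa\int_0^t|Q|\,dt'. \tag{17}$$

For the second, suppose that $g''+Ag'=Vg+2g^3$ is a holomorphic equation with a holomorphic solution in a disc of radius $d$, and that $|A|\le1/d$ and $|V|\le1/d^2$ there. Then at the centre

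$$M:=|g|+|g'|^{1/2}\le C/d \tag{18}$$

with an absolute constant $C$.

This follows from the rescaling argument of [19]. Scale to $d=1$, put the centre at the origin, and suppose that $M_n(0)\to\infty$ for a sequence of solutions. Let $\zeta_n$ maximize $(\frac12-|\zeta|)M_n(\zeta)$, and put $m_n=M_n(\zeta_n)$. The functions $g_n(\zeta_n+\zeta/m_n)/m_n$ have $M=1$ at the origin and $M\le2$ on discs whose radii tend to infinity. A subsequence converges to a nonzero bounded entire solution of $g''=2g^3$. Liouville's theorem excludes this.

Now fix $\Gamma$ and a height $T$. Apply (17) to $u$ with $\kappa=a$ large. As long as $|u|\le1$ we have $|Q|\le C_Ta|u|$, so Gronwall's inequality gives

$$|u(a+it)|\le C_T\big(u(a)+|u'(a)|\big),\qquad 0\le t\le T.$$

Thus $u$ continues to the far ends of every horizontal strip and decays rapidly there. In particular $b>0$. If $u$ were entire, (18) with $d=1/(2|r|)$ would give $u=O(|r|)$. Then $u$ would be a decaying polynomial, hence zero. So $b<\infty$, and the singular points on ${\rm Im}\,r=b$ form a nonempty compact set.

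Let $z$ be such a point, and approach it along $r=z-it$. By (18), $M\le C/t$. Cauchy's existence theorem continues $u$ to a disc of radius $c/\max(M,1)$ about $r$. This disc cannot contain $z$, so $M\ge c/t$ for small $t$. The quantity $E=u'^2-u^4$ satisfies

$$E'=2u'\left[(r^2-R^2)u-2u'/r\right]=O(t^{-4}),$$

hence $E=O(t^{-3})$. The bounds on $M$ then force $|u|$ to be of exact order $1/t$. For $v=1/u$ we obtain $v'^2=1+Ev^4=1+O(t)$, and therefore $v=\pm(r-z)+O(t^2)$.

Consider the function $\zeta\mapsto t\,u(z+t\zeta)$. Its equation differs from $g''=2g^3$ by coefficients of size $O(t)$. Its initial data at $\zeta=-i$ differ from those of $\pm1/\zeta$ by $O(t)$. By continuous dependence it extends, with error $O(t)$, to the annular sector

$$\mathcal A=\{\tfrac12\le|\zeta|\le2,\ |\arg\zeta+\pi/2|\le3\pi/4\}.$$

Letting $t$ vary, we find

$$u=\pm(r-z)^{-1}+O(1),\qquad u'=\mp(r-z)^{-2}+O(|r-z|^{-1}) \tag{19}$$

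in a sector of opening $3\pi/2$ below $z$. We do not need $z$ to be a true pole.

The sector contains the boundary line on both sides of $z$. The singular points are therefore isolated, and finite in number. They are symmetric under $z\to-\bar z$, because $u$ is even and real. None lies on the imaginary axis, where $u$ is real while the leading term of (19) would be imaginary.

Subtract from $ru^2$ the term $z(r-z)^{-2}$ for each singular point. In (3) this term contributes exactly $-2\pi iz\,e^{iqz}$, and pairing $z$ with $-\bar z$ gives the sum in (16). By (19), the derivative of the remainder is $O(|r-z|^{-2})$ near each $z$. Its $L^1$ norm on the line ${\rm Im}\,r=b-1/q$ is therefore $O(q)$. One integration by parts and a shift of the contour to this line bound the contribution of the remainder by $Ce^{-bq}/q$. This proves Result 2.

For a large condensate, the passage from (4) to (16) is described by a function that contains no parameter,

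$$S(p):=2\int_{-\infty}^\infty(w^2)''e^{ips}ds=4\pi p^3\sum_{{\rm Im}\,s_j>0}e^{ips_j},\qquad p>0. \tag{20}$$

To prove the second equality, note that $\sum|s_j|^{-4}<\infty$ by (iii). Let $\Pi$ be the canonical product of genus three over all poles. Then $w^2+(\ln\Pi)''$ is entire. Since $2w^2=w''/w-s$, the lemma on the logarithmic derivative shows that its Nevanlinna proximity function grows at most logarithmically. It is therefore a polynomial, and so is its second derivative

$$(w^2)''-6\sum_j(s-s_j)^{-4}.$$

Both terms tend to zero along the real axis, by (ii) and (iii), so this polynomial vanishes. In particular, poles exist.

One more derivative gives $(w^2)'''=-24\sum(s-s_j)^{-5}$. The series converges in $L^1(\mathbb R)$, because $|{\rm Im}\,s_j|\ge\frac{\sqrt3}2|s_j|$. Its Fourier transform is $-2\pi ip^4\sum_{{\rm Im}\,s_j>0}e^{ips_j}$. The transform also equals $-\frac i2pS(p)$, which proves (20).

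For small $p$, equation (9) gives $S=1-2p^2\int f\,(e^{ips}-1)\,ds$. The tail of $f$ makes the real part of this integral $\pi p/16+O(p^2)$ and the imaginary part $\frac18p\ln(1/p)+O(p)$. Hence

$$|S|=1-\frac\pi8p^3+O(p^4),\qquad \arg S=-\frac14p^3\ln\frac1p+O(p^3). \tag{21}$$

The damping thus starts at third order in $p$. For a Gaussian or Fermi-function edge it would start at second order.

Let $\beta>0$ be the smallest imaginary part of a pole in the upper half-plane. By (iii) it is attained by finitely many poles, which we label $s_1,\dots,s_n$.

**Result 3.** *For large $R$, the function $u$ has singularities at $R+\delta\tilde s_j$, $j=1,\dots,n$, with*

$$\tilde s_j=s_j+O(\epsilon),\qquad b=\delta\min_j{\rm Im}\,\tilde s_j=\beta\,(2R)^{-1/3}\big(1+O(R^{-4/3})\big). \tag{22}$$

*Let $\tilde S$ be the series (20) with these $n$ poles replaced by $\tilde s_j$. Then, uniformly for all $q>0$,*

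$$F(q)=\frac{2R^2}{q^3}\left\{{\rm Im}\big[e^{iqR}\tilde S(q\delta)\big]+O\left(\Big(\frac1{qR}+\epsilon\Big)(1+q\delta)^3e^{-bq}\right)\right\}. \tag{23}$$

The factor $(1+q\delta)^3e^{-bq}$ is the envelope of $\tilde S$. The error is therefore small compared with the fringes for all $q\gg1/R$, and smaller $q$ are covered by (15). For $q\le R^{5/3}$ one may replace $\tilde S$ by $S$, at the cost of changing $\epsilon$ to $\epsilon(1+q\delta)$ in the error.

Neither error term can be lowered in order. The first is the size of the subleading term of (4). The second is the relative difference between $R$ and the prefactor $z_j$ in (16).

We prove Result 3 by continuing $W$ into three regions and then shifting the contour. By symmetry it suffices to consider ${\rm Re}\,s\ge-1/\epsilon$.

*Away from the edge.* Fix $L$ large, and let $|{\rm Re}\,s|\ge L$ and $|{\rm Im}\,s|\le\beta+2$. Then $y(s)$ lies in one of the sectors of (ii), and (10) remains valid. The difference $h=W-w_a$ satisfies

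$$\mathcal Dh=(y+6w_a^2)h+6w_ah^2+2h^3+N(w_a).$$

On a vertical segment starting at a real point $s_0$, put $y_0=y(s_0)$ and $\kappa^2=U(y_0)$, which is of order $\langle y_0\rangle$. Since $(1+\epsilon s_0)^2=1+2\epsilon y_0$, we have $y-y_0=O(\kappa)$. Also $U'$ is bounded in the sectors, so $y+6w_a^2-\kappa^2=O(\kappa)$, and $w_a=O(\kappa)$.

As long as $|h|\le1$, the source term in (17) thus obeys $|Q|\le C\kappa|h|+C\epsilon\langle y_0\rangle^{-7/2}$. With the initial data (11), Gronwall's inequality gives

$$W-w_a(y)=O(\epsilon\langle y\rangle^{-4}). \tag{24}$$

So $W$ is holomorphic throughout this region. The estimate is uniform down to the trap centre, because (17) is.

*At the edge, away from the poles.* Fix a small $\rho>0$, such that the discs of radius $3\rho$ about $s_1,\dots,s_n$ are disjoint and all other poles in the upper half-plane lie above the height $\beta+3\rho$. From the rectangle $|{\rm Re}\,s|\le L+2$, $-\rho\le{\rm Im}\,s\le\beta+\rho/4$, remove the discs $|s-s_j|<\rho/2$. What remains is compact, simply connected and free of poles. By (11) and continuous dependence in (6), $W$ is holomorphic there and $W(s)=w(s)+O(\epsilon)$.

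*Near a pole.* Changing the sign of both $W$ and $w$ if necessary, let $w\sim(s-s_j)^{-1}$. We use $v=1/W$ as the independent variable. Put $P=dv/ds=\sqrt{1+vY}$ and $A=2\epsilon/(1+\epsilon s)$. Equation (6) becomes

$$v\,\frac{dY}{dv}=3Y-2AP-2yv,\qquad \frac{ds}{dv}=\frac1P.$$

On the segment from $v_*=-i\rho$ to $0$ this is equivalent to

$$Y(v)=\Big(\frac v{v_*}\Big)^3Y(v_*)+2\int_v^{v_*}\Big(\frac v\xi\Big)^3(AP+y\xi)\frac{d\xi}{\xi},\qquad s(v)=s(v_*)-\int_v^{v_*}\frac{d\xi}{P}. \tag{25}$$

The point $s(v_*)$ lies near $s_j-i\rho$, in the previous region. The data $s(v_*)$ and $Y(v_*)$ therefore differ by $O(\epsilon)$ from their values for $w$, and $Y(v_*)=O(\rho+\epsilon)$.

The kernel $(v/\xi)^3/\xi$ has absolute integral at most $1/3$. For small $\rho$ and $\epsilon$, (25) is thus a contraction on continuous pairs with $|Y|\le1$ and $|s-s_j|\le3\rho$. It depends in a Lipschitz manner on $\epsilon$ and on the data. The solution consequently exists down to $v=0$, and differs by $O(\epsilon)$ from the solution $(Y^0,s^0)$ that belongs to $w$. Defining $\tilde s_j=s(0)$, we obtain

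$$\tilde s_j-s_j=O(\epsilon),\qquad P-P^0=O(\epsilon v),\qquad s(v)-\tilde s_j=s^0(v)-s_j+O(\epsilon v^2).$$

With $t=|v|$, compare the functions $tW(\tilde s_j+t\zeta)$ and $tw(s_j+t\zeta)$. They take the value $i$ at points near $\zeta=-i$ that differ by $O(\epsilon t)$. Their derivatives at these points are $P$ and $P^0$. The coefficients of their equations also differ by $O(\epsilon t)$. By continuous dependence the two functions differ by $O(\epsilon t)$ on all of $\mathcal A$. Hence

$$W(\tilde s_j+\tau)=w(s_j+\tau)+O(\epsilon),\qquad 0<|\tau|\le\rho,\quad|\arg\tau+\pi/2|\le3\pi/4. \tag{26}$$

The three regions cover the strip below the lowest $\tilde s_j$, and $W$ is unbounded at each $\tilde s_j$. This proves (22).

*The contour shift.* Define

$$G=(1+\epsilon s)W^2,\qquad G_0=w(s)^2+\sum_{j\le n}\left[(s-\tilde s_j)^{-2}-(s-s_j)^{-2}\right].$$

We claim that on the half-line ${\rm Im}\,s=\eta$, ${\rm Re}\,s\ge-1/\epsilon$, with $0\le\eta<b/\delta$,

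$$\int|G'''-G_0'''|\,|ds|\le C\epsilon\left[1+(b/\delta-\eta)^{-4}\right]. \tag{27}$$

Near $\tilde s_j$, equation (26) gives $G-G_0=O(\epsilon|s-\tilde s_j|^{-2})$ in a sector wider than a half-plane. By Cauchy's inequalities the third derivative is $O(\epsilon|s-\tilde s_j|^{-5})$, which produces the second term of (27). In the rest of the range $|{\rm Re}\,s|\le L+1$, the difference and its derivatives are $O(\epsilon)$.

Outside this range, $G_0-w^2=O(\epsilon|s|^{-3})$. For ${\rm Re}\,s\ge L$, (ii) and (24) give $G-w(s)^2=O(\epsilon|s|^{-2})$. By Cauchy's inequalities on unit discs, both contribute $O(\epsilon)$ to (27).

For ${\rm Re}\,s\le-L-1$ we split

$$G-w(s)^2=\frac{s-(1+\epsilon s)y}{2}+\left[(1+\epsilon s)\Big(w_a(y)^2+\frac y2\Big)-w(s)^2-\frac s2\right]+(1+\epsilon s)\big(W^2-w_a(y)^2\big).$$

The first term has third derivative $-\frac32\epsilon^2$, on an interval of length at most $1/\epsilon$. By (8), the second is $O(\epsilon/|s|)$ on discs of radius $|s|/10$, so its third derivative is $O(\epsilon|s|^{-4})$. By (24), the third is $O(\epsilon|s|^{-7/2})$ on unit discs; near the trap centre we use evenness in $r$. Each term contributes $O(\epsilon)$, and (27) follows.

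Now integrate (3) by parts three times and shift the contour to ${\rm Im}\,r=\eta\delta$. The two halves of the line are complex conjugates of each other, and $ru^2=R\delta^{-2}G$. With $p=q\delta$ this gives

$$F(q)=\frac{2R}{q^4\delta^4}\,{\rm Re}\left[e^{iqR}\int_{-1/\epsilon+i\eta}^{\infty+i\eta}G'''e^{ips}\,ds\right]. \tag{28}$$

Choose $\eta=\max(0,\,b/\delta-1/p)$. Then $|e^{ips}|\le e^{1-bq}$, and the right side of (27) is $O(\epsilon(1+p)^4)$.

We replace $G$ by $G_0$ and extend the integral to $-\infty+i\eta$. Since $G_0'''=O(|s|^{-5})$, the extension costs only $O(\epsilon^4e^{-bq})$. The function $G_0$ is holomorphic between the real axis and this line, so the calculation leading to (20) gives

$$\int G_0'''e^{ips}ds=-\frac i2p\,\tilde S(p).$$

As $\delta^{-3}=2R$ and $\epsilon=2\delta^4$, equation (28) becomes

$$F=\frac{2R^2}{q^3}\,{\rm Im}\big[e^{iqR}\tilde S(p)\big]+O\big(Rq^{-4}(1+p)^4e^{-bq}\big).$$

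This is (23), because $(1+p)/(qR)=1/(qR)+\epsilon$.

In summary, the TFA gives the total Born cross section with relative error $O(R^{-4}\ln R)$ at every energy. It gives the diffraction pattern for $q\ll R^{1/3}$, which comprises of order $R^{4/3}$ fringes at most. Beyond this range the pattern is damped by the universal factor $S$. The fringe frequency is $R+O(R^{-1/3})$, and the decay rate $b\simeq2^{-1/3}\beta\,(15\Gamma)^{-1/15}$ depends only very weakly on the atom number.

We have not evaluated the constant $\beta$ or shown that the lowest pole is unique, and the results need neither. As in [5], all statements concern the first Born amplitude, that is, the form factor seen by a weak probe. For a strongly coupled projectile, higher Born terms need not be negligible in the exponential tail.
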